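\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Generic Uniqueness for Causal Variational Principles]{On Generic Uniqueness in the
Initial Value Problem for Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\Adm}{\mathscr{A}}
\newcommand{\Exc}{\mathscr{E}}
\newcommand{\Cl}{\mathscr{F}}
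\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Fam}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{abstract}
We prove that the initial value problem for causal variational principles on a compact metric
space generically has a unique optimal solution, with no definiteness assumption.
For any continuous Lagrangian, it suffices to rescale by a generic continuous conformal factor,
which leaves the causal structure unchanged. Space-time and the external potential on it are
generically unique in every smoothness class. Examples show that genericity cannot be omitted,
and that generic uniqueness of the measure fails in the Lipschitz and smooth categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In a causal variational principle, space-time is the support of a measure which minimizes a
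non-local action (see~\cite{continuum, support}). Finster and Grotz~\cite{FG} posed an initial
value problem for these principles and proved uniqueness of optimal solutions on so-called
definite subsystems. Later work on the dynamics has been concerned with the Hamiltonian
structure~\cite{jet} and with the linearized field equations~\cite{linhyp, global}.
For the nonlinear problem of~\cite{FG}, we know of no uniqueness result beyond those in that paper.
Our aim is to determine what remains of uniqueness when definiteness is given up.

We recall the setting. The inner system~$\I$ is a non-empty compact metric space.
A {\em Lagrangian} is a symmetric function~$\L \in C^0(\I \times \I, \R^+_0)$ with~$\L(x,x)>0$
for all~$x$. We write~$\M(\I)$ and~$\M^+(\I)$ for the bounded signed and positive Borel measures,
and we set~$\L\mu(x) = \int \L(x,y)\, d\mu(y)$ and~$\la h, \mu \ra = \int h\, d\mu$.
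A closed set~$M \subset \I$ is called {\em semi-definite} if~$\la \L\mu, \mu \ra \geq 0$ for
all~$\mu \in \M(M)$. An {\em external potential} is a bounded lower semi-continuous
function~$\phi \geq 0$, and the corresponding action is
\[ \Sact[\rho, \phi] = \la \L\rho, \rho \ra + 2\, \la \phi - 1, \rho \ra \:. \]
The {\em initial data} consists of a measure~$\rho_0 \in \M^+(\I)$ and a closed, possibly empty
set~$\I_0 \subset \I$. Throughout, we use the notation
\[ K := \I_0 \cup \supp \rho_0 \qquad \text{and} \qquad M(\rho) := K \cup \supp \rho \:. \]
\begin{Def} \label{defsol} {\em (\cite[Definition~2.4]{FG})}
A minimizer~$\rho$ of~$\Sact[\,.\,,\phi]$ in~$\M^+(\I)$ is a {\bf solution} of the initial value problem
with external potential~$\phi$ if~$\rho \geq \rho_0$, if~$\L\rho + \phi = 1$ on~$\I_0$, and if~$M(\rho)$
is semi-definite.
\end{Def} \noindent
If~$\I_0$ is empty, then~$M(\rho)$ is the space-time of the solution.
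The data is {\em admissible} if a solution exists for some~$\phi$.
As~$\phi$ is not prescribed, one selects solutions by optimization. Keeping the labels
of~\cite{FG}, we consider the problems
\begin{itemize}
\item[(C)] Among all solutions, find those of largest volume~$\rho(\I)$.
\item[(D)] Among the solutions of~(C), find those of largest action~$\Sact[\rho,\phi]$.
\end{itemize}
Both are solvable for admissible data~\cite[Theorem~3.15]{FG}. The uniqueness
theorem~\cite[Theorem~4.14]{FG} states that~(D) determines~$\rho$ if the system is {\em definite},
meaning that
\begin{itemize}
\item[(i)] $\la \L\mu, \mu \ra > 0$ for all non-zero~$\mu \in \M(\I)$, and
\item[(ii)] every solution satisfies~$\L\rho \leq 1$ on all of~$\I$.
\end{itemize}
These conditions make the problem convex. The maximal optimal solution
of~\cite[Theorem~4.16]{FG} is built from certain definite subsystems, which however need not exist
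(see Section~\ref{sec-germ}).

We shall do without both~(i) and~(ii). Since symmetries can force non-uniqueness,
some perturbation must be allowed. We use perturbations of a very restricted form.
\begin{Def} A {\bf conformal factor} is a strictly positive function~$f \in C^0(\I)$.
The corresponding {\bf rescaled Lagrangian} is
\[ \L_f(x,y) = \frac{\L(x,y)}{f(x)\, f(y)} \:. \]
The set of all conformal factors with~$\L_f \rho_0 < 1$ on~$K$ is denoted by~$\Adm$.
\end{Def} \noindent
Rescaling changes neither the causal structure (the zero set of~$\L$) nor the family of
semi-definite sets, nor the validity of~(i). We always assume that~$K$ is semi-definite,
because otherwise there are no solutions. The set~$\Adm$ is open in~$C^0(\I)$. If the data is admissible
for~$\L$, then~$\Adm$ contains every constant larger than one, so that arbitrarily small perturbations
of~$\L$ are included. Our results are the following.
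\begin{itemize}
\item[(1)] For {\em every} Lagrangian, there is a dense $G_\delta$-set of~$f \in \Adm$ for which
already problem~(C), and hence~(D), has exactly one solution~$\rho$ on the whole system~$\I$.
This solution is stable under perturbations of~$f$ and~$\rho_0$ (Theorem~\ref{thm-main}).
Consequently, uniqueness holds for a generic continuous Lagrangian, even if the causal structure is
prescribed (Corollary~\ref{cor-generic}). This is our main result.
\item[(2)] For conformal factors of any prescribed smoothness, the set~$M(\rho)$ and the external potential
on it are determined by~(D) outside a meager null set. Under condition~(i) alone, so is~$\rho$
(Theorem~\ref{thm-spacetime}).
\item[(3)] Under condition~(i) alone and without any perturbation, maximizing~$\rho(\I) + \lambda\, \Sact[\rho,\phi]$
selects a unique solution if~$\lambda \geq 1/2$ (Proposition~\ref{prp-lambda}). This is false for
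each~$0 \leq \lambda < 1/2$, and it is false for~(D) (Proposition~\ref{prp-five}).
Thus the exceptional sets in~(1) and~(2) cannot be avoided.
\item[(4)] There is a smooth Lagrangian such that, for all Lagrangians close to it in the Lipschitz norm,
problem~(D) has a continuum of solutions (Theorem~\ref{thm-robust}). Thus~(1) becomes false
if~$C^0$ is replaced by~$C^{0,1}$ or by~$C^k$ with~$1 \leq k \leq \infty$.
\end{itemize}
We do not decide whether~(1) holds in the H\"older classes between~$C^0$ and~$C^{0,1}$.

Generic uniqueness is a classical theme in the calculus of variations; we mention Ma\~n\'e's
work on minimizing measures~\cite{mane} and the survey~\cite{IL}. We take over from there the Baire
category framework. The usual way to obtain density is to perturb the functional independently of the constraints.
This is not possible here, because one function~$f$ enters both. Indeed, that method would work equally
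well for smooth perturbations, in conflict with~(4). Instead, we show that after a small perturbation the
competition can be restricted to one fixed space-time, consisting of~$K$ and finitely many points.
On a fixed space-time we adapt the monotonicity argument behind Zarantonello's theorem on the dense
single-valuedness of monotone operators~\cite{zarantonello}.

The plan is as follows. Section~\ref{sec-setup} eliminates the external potential.
Section~\ref{sec-stab} contains an estimate for the cost of violating the constraints and derives the stability
of maximizers. The uniqueness theorems are proven in Section~\ref{sec-unique}, and the counterexamples
are given in Section~\ref{sec-examples}.

\section{Reformulating the Initial Value Problem} \label{sec-setup}
\subsection{Eliminating the External Potential}
The next lemma is a variant of the characterization of admissible data in~\cite[Lemmas~3.11 and~3.12]{FG}.
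\begin{Lemma} \label{lemma-char}
A measure~$\rho$ is a solution for some external potential~$\phi$ if and only if
\beq \label{char}
\rho \geq \rho_0\:, \qquad \text{$M(\rho)$ is semi-definite} \qquad \text{and} \qquad
\L\rho \leq 1 \text{ on } M(\rho) \:.
\eeq
For every such~$\phi$ we have~$\phi = 1 - \L\rho$ on~$M(\rho)$ and~$\Sact[\rho,\phi] = -\la \L\rho, \rho \ra$.
\end{Lemma}
\begin{proof} Every minimizer satisfies the Euler-Lagrange equation~$\L\rho + \phi = 1$ on~$\supp \rho$
(see~\cite[Proposition~2.2]{FG}). Together with Definition~\ref{defsol} and~$\phi \geq 0$, this
gives~\eqref{char} and the last assertion.

Conversely, assume~\eqref{char}, and let~$\phi = 1 - \L\rho$ on~$M(\rho)$ and~$\phi = 2$ elsewhere.
This is an external potential. Restricting a positive measure to~$M(\rho)$ does not increase its action,
and for~$\tilde\rho \in \M^+(M(\rho))$,
\[ \Sact[\tilde\rho, \phi] - \Sact[\rho, \phi] = \la \L(\tilde\rho - \rho), \tilde\rho - \rho \ra \geq 0 \:. \]
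Hence~$\rho$ is a minimizer.
\end{proof} \noindent
From now on we identify a solution with its measure~$\rho$.

We will often pass to limits, using the following observation. If~$\nu_n \rightharpoonup \nu$ in the
weak-$\ast$ topology of~$\M^+(\I)$, then~$\L\nu_n \rightarrow \L\nu$ uniformly by equicontinuity, and every point
of~$M(\nu)$ is a limit of points of~$M(\nu_n)$. Moreover, semi-definiteness can be tested with
finitely supported measures. Therefore, the conditions
\beq \label{closed}
\text{``$M(\nu)$ is semi-definite''} \qquad \text{and} \qquad \text{``$\L\nu \leq b$ on~$M(\nu)$''}
\eeq
are both preserved under simultaneous weak-$\ast$ limits in~$\nu$ and uniform limits in~$\L$
and~$b \in C^0(\I)$.

\subsection{Conformal Rescalings}
Write~$\rho = \rho_0 + f\nu$ with~$\nu \in \M^+(\I)$. By Lemma~\ref{lemma-char}, $\rho$ is a solution for~$\L_f$
if and only if~$M(\nu)$ is semi-definite and
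\beq \label{feasible}
\L\nu \leq b_f \quad \text{on } M(\nu) \:, \qquad \text{where} \quad b_f := f - \L(\rho_0/f) \:.
\eeq
We call such a measure~$\nu$ {\em $f$-feasible}. Problem~(C) for~$\L_f$ amounts to maximizing~$\la f, \nu \ra$
over the $f$-feasible measures, and~$f \in \Adm$ means that~$b_f > 0$ on~$K$.
Two properties can be read off from~\eqref{feasible}:
\begin{itemize}
\item[] {\em Monotonicity:} If~$f \leq g$, then every $f$-feasible measure is $g$-feasible.
\item[] {\em Locality:} The $f$-feasibility of~$\nu$ and the number~$\la f, \nu \ra$ depend only on~$f|_{M(\nu)}$.
\end{itemize}

It will be useful to restrict the possible supports.
\begin{Def} A weak-$\ast$ closed set~$\Cl \subset \M^+(\I)$ containing zero is a {\bf support class} if, for
every~$\nu \in \Cl$, the set~$M(\nu)$ is semi-definite and~$\M^+(M(\nu)) \subset \Cl$.
\end{Def} \noindent
For~$f, b \in C^0(\I)$, we let~$X_\Cl(f,b)$ be the set of maximizers of~$\la f, \nu \ra$ among all~$\nu \in \Cl$
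with~$\L\nu \leq b$ on~$M(\nu)$. For~$f \in \Adm$ we abbreviate~$X_\Cl(f) = X_\Cl(f, b_f)$
and denote the maximal value by~$V_\Cl(f)$. By~\eqref{closed}, all measures with semi-definite~$M(\nu)$
form a support class, for which we omit the index~$\Cl$. Thus~$X(f)$ parametrizes the solutions
of~(C) for~$\L_f$.

\section{Stability Results} \label{sec-stab}
In the two lemmas of this section, $K$ may be any closed semi-definite set.

\subsection{Restoring the Constraints}
As in~\cite[Lemma~3.7]{FG}, we choose~$\delta>0$ and an open covering~$U_1, \ldots, U_N$ of~$\I$ such
that~$\L \geq \delta$ on each~$U_k \times U_k$. If~$\nu(U_k) > 0$, then~$U_k$ contains a point of~$\supp \nu$, and at this
point~$\L\nu \geq \delta\, \nu(U_k)$. Hence, for~$c>0$,
\beq \label{apriori}
\L\nu \leq c \text{ on } \supp \nu \qquad \Longrightarrow \qquad \nu(\I) \leq Nc/\delta \:.
\eeq
The next lemma shows that a violation of the constraint can be repaired at a cost linear in its size.
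No positivity of~$b$ is needed outside~$K$. The reason is that one can either lower~$\L\nu$ by
removing nearby mass, or else remove all nearby mass, in which case the constraint disappears.
\begin{Lemma} \label{lemma-restore}
Let~$b \in C^0(\I)$ with~$b \geq \kappa > 0$ on~$K$. Suppose that~$\nu \in \M^+(\I)$ and~$\theta \geq 0$
satisfy~$\L\nu \leq b + \theta$ on~$M(\nu)$. Then there is a measure~$0 \leq \nu' \leq \nu$ with
\[ \L\nu' \leq b \text{ on } M(\nu') \qquad \text{and} \qquad
(\nu - \nu')(\I) \leq \Big( \frac{\nu(\I)}{\kappa} + \frac{N}{\delta} \Big)\, \theta \:. \]
\end{Lemma}
\begin{proof} Set~$t_0 = \theta/(\kappa + \theta)$ and~$t_k = \min \big(1, \theta/(\delta \nu(U_k)) \big)$,
where~$t_k = 1$ if~$\nu(U_k) = 0$. We define
\[ \nu' = (1 - \psi)\, \nu \qquad \text{with} \qquad
\psi = \max \big( t_0,\, t_1 \chi_{U_1}, \ldots, t_N \chi_{U_N} \big) \:. \]
Estimating the maximum by the sum gives the bound for~$(\nu - \nu')(\I)$. On~$K$ we
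have~$\L\nu' \leq \frac{\kappa}{\kappa+\theta}\, (b + \theta) \leq b$. If~$x \in U_k \cap \supp \nu'$,
then~$\nu'(U_k) > 0$ and thus~$t_k < 1$. It follows that~$\L(\nu - \nu')(x) \geq \delta\, t_k\, \nu(U_k) = \theta$,
and therefore~$\L\nu'(x) \leq b(x)$.
\end{proof}

\subsection{Convergence of Maximizers}
\begin{Lemma} \label{lemma-conv}
Let~$\Cl$ be a support class and~$f, b \in C^0(\I)$ with~$b > 0$ on~$K$. Then~$X_\Cl(f,b)$ is non-empty and weak-$\ast$ compact.
If~$f_n \rightarrow f$ and~$b_n \rightarrow b$ uniformly, then every sequence~$\nu_n \in X_\Cl(f_n, b_n)$ has a subsequence
which converges to an element of~$X_\Cl(f,b)$.
\end{Lemma}
\begin{proof} The set of competitors contains zero, and it is compact by~\eqref{closed} and~\eqref{apriori}.
This proves the first claim. For the same reasons, a subsequence of~$(\nu_n)$ converges to a competitor~$\nu$ for~$(f,b)$.
Let~$\mu \in X_\Cl(f,b)$. For large~$n$, Lemma~\ref{lemma-restore} with~$\theta = \|b_n - b\|_\infty$ gives
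competitors~$\mu_n \leq \mu$ for~$(f_n, b_n)$ with~$(\mu - \mu_n)(\I) \rightarrow 0$. Taking the limit
in~$\la f_n, \nu_n \ra \geq \la f_n, \mu_n \ra$, we obtain~$\la f, \nu \ra \geq \la f, \mu \ra$.
\end{proof} \noindent
We measure the size of a compact set~$X$ of measures by the numbers
\[ \osc(h, X) := \max_{\nu, \nu' \in X} \la h, \nu - \nu' \ra \:, \qquad h \in C^0(\I) \:. \]
By Lemma~\ref{lemma-conv}, $\osc(h, X_\Cl(f,b))$ is upper semi-continuous in~$(f,b)$. Moreover, $X \neq \varnothing$ is a single
point if and only if~$\osc(h,X) = 0$ for all~$h$ in a countable dense subset of~$C^0(\I)$.

\section{Uniqueness Results} \label{sec-unique}
\subsection{Uniqueness of Space-Time and of the External Potential}
Let~$E$ be a Fr\'echet space which is continuously embedded in~$C^0(\I)$ and contains non-negative
functions~$h_1, h_2, \ldots$ such that the sets~$\{h_j > 0\}$ form a base of the topology of~$\I$.
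Examples are~$C^0(\I)$, the Lipschitz functions, and~$C^k(\I)$ with~$k \leq \infty$ if~$\I$ is a compact smooth manifold.
\begin{Thm} \label{thm-spacetime}
For every Lagrangian there is a set~$\Exc \subset \Adm \cap E$ with the following properties.
\begin{itemize}
\item[(a)] $\Exc$ is a countable union of relatively closed sets, each of which meets every line parallel to
a suitable~$h_j$ at most once. In particular, $\Exc$ is meager in~$E$ and null (shy) in the sense of~\cite{HSY}.
\item[(b)] If~$f \in (\Adm \cap E) \setminus \Exc$, then all solutions of~(C) for~$\L_f$ have the same set~$M = M(\rho)$,
and all solutions of~(D) have the same external potential on~$M$. If condition~(i) holds, then~(D) has exactly one solution.
\end{itemize}
\end{Thm}
\begin{proof} For~$m \in \N$ and each~$j$ with~$h_j|_K = 0$, let~$\Exc_{j,m}$ be the set of all~$f \in \Adm \cap E$ for which
there are~$\nu, \nu' \in X(f)$ with~$\la h_j, \nu \ra = 0$ and~$\la h_j, \nu' \ra \geq 1/m$. These sets are
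relatively closed by Lemma~\ref{lemma-conv}. We let~$\Exc$ be their union.

Suppose that both~$f$ and~$f + t h_j$ lie in~$\Exc_{j,m}$, where~$t>0$. Then there is~$\nu \in X(f + t h_j)$ such that~$h_j$
vanishes on~$M(\nu)$. Locality gives~$V(f) \geq V(f + t h_j)$. There is also~$\nu' \in X(f)$ with~$\la h_j, \nu' \ra \geq 1/m$,
so that monotonicity gives~$V(f + t h_j) \geq V(f) + t/m$. This contradiction proves~(a).

Let~$f \not\in \Exc$ and~$\nu, \nu' \in X(f)$. If there were a point~$x \in M(\nu') \setminus M(\nu)$, then choosing~$j$
with~$x \in \{h_j > 0\} \subset \I \setminus M(\nu)$ would show that~$f \in \Exc$. Hence all solutions of~(C) have the same
set~$M$. In view of~\eqref{char}, they form a convex set. If~$\rho, \rho'$ solve~(D), then their midpoint~$\hat\rho$
solves~(C), and~$\mu = \rho - \rho'$ satisfies
\[ \la \L_f \rho, \rho \ra \leq \la \L_f \hat\rho, \hat\rho \ra
= \la \L_f \rho, \rho \ra - \tfrac{1}{4}\, \la \L_f \mu, \mu \ra \:. \]
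As~$M$ is semi-definite, we conclude that~$\la \L_f \mu, \mu \ra = 0$. The Cauchy-Schwarz inequality yields~$\L_f \mu = 0$ on~$M$,
so the external potentials agree there. Under condition~(i) we get~$\mu = 0$.
\end{proof}

\subsection{Maximizing the Volume on a Fixed Space-Time}
We denote the Lipschitz constant of a function by~$\Lip(g)$, and the Banach space of Lipschitz functions
with norm~$\|g\|_\infty + \Lip(g)$ by~$C^{0,1}(\I)$. Given a closed semi-definite set~$M \supset K$, let~$Y_M(f)$
be the set of solutions of the linear problem
\beq \label{LP}
\text{maximize } \la f, \nu \ra \quad \text{among all } \nu \in \M^+(M) \text{ with } \L\nu \leq b_f \text{ on all of } M \:.
\eeq
\begin{Lemma} \label{lemma-LP}
Let~$g$ be a Lipschitz conformal factor with~$b_g > 0$ on~$M$. Then every neighborhood of~$g$ in~$C^{0,1}(\I)$ contains
a function~$f$ for which~$Y_M(f)$ is a single point.
\end{Lemma}
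\begin{proof} Let~$O \subset C^{0,1}(\I)$ be an open ball around~$g$, so small that~$f$ and~$b_f|_M$ are bounded below by a positive
constant, uniformly in~$f \in O$. Lemma~\ref{lemma-conv} applies with~$K$ replaced by~$M$ and~$\Cl = \M^+(M)$.
Hence the sets~$\{ f \in O \,|\, \osc(h, Y_M(f)) < 1/m \}$ are open. By Baire's theorem, it suffices to show that they are dense
whenever~$h$ is Lipschitz.

The problem~\eqref{LP} has a finite value, and~$\nu = 0$ satisfies its constraint strictly. The Lagrange multiplier theorem
for convex problems~\cite[Section~8.3, Theorem~1]{luenberger} therefore gives~$\sigma \in \M^+(M)$ such that this value equals
the supremum of~$\la f, \nu \ra + \la b_f - \L\nu, \sigma \ra$ over all~$\nu \in \M^+(M)$. In other words,
\[ \L\sigma \geq f \text{ on } M \qquad \text{and} \qquad \la b_f, \sigma \ra = \la f, \nu \ra \quad \text{for } \nu \in Y_M(f) \:. \]
By~\eqref{apriori}, the mass of~$\sigma$ is bounded uniformly in~$f \in O$. If~$\nu', \sigma'$ are corresponding measures for~$f' \in O$,
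then~$\la f, \nu' \ra \leq \la \L\sigma, \nu' \ra \leq \la b_{f'}, \sigma \ra$, and likewise~$\la f', \nu \ra \leq \la b_f, \sigma' \ra$. Thus
\beq \label{monotone}
\la f' - f, \nu' - \nu \ra \geq \la b_{f'} - b_f, \sigma' - \sigma \ra \:.
\eeq

Now let~$f_t = f + t h \in O$ for small~$|t|$, and choose multipliers~$\sigma_t$. The curve~$b(t) = b_{f_t}$ in~$C^0(\I)$
has bounded second derivative. Inserting its Taylor expansions at~$t$ and~$t'$ into~\eqref{monotone}, we find a constant~$C$ such that
\[ \la h, \nu' \ra - \la \dot{b}(t'), \sigma_{t'} \ra + C t' \;\geq\; \la h, \nu \ra - \la \dot{b}(t), \sigma_t \ra + C t \]
for all~$t < t'$, $\nu \in Y_M(f_t)$ and~$\nu' \in Y_M(f_{t'})$. As~$\nu$ runs through the convex set~$Y_M(f_t)$, the right side
fills an interval of length~$\osc(h, Y_M(f_t))$. These intervals have pairwise disjoint interiors. Hence their length is zero for
all but countably many~$t$, which proves density.
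\end{proof}

\subsection{Generic Uniqueness of the Optimal Solution}
Theorem~\ref{thm-spacetime} and Lemma~\ref{lemma-LP} do not yet combine to a uniqueness result. The set~$M$ depends on~$f$,
and it can move in such a way that~\eqref{LP} is always degenerate. This is what happens in Section~\ref{sec-robust}.
The main task in the following proof is to stop this motion.
\begin{Thm} \label{thm-main}
Let~$\L$ be any Lagrangian and~$(\rho_0, \I_0)$ any initial data for which~$K$ is semi-definite.
Then the conformal factors~$f \in \Adm$ for which problem~(C) for~$\L_f$ has exactly one solution~$\rho$ form a dense $G_\delta$-subset
of~$\Adm \subset C^0(\I)$.

For these~$f$, the measure~$\rho$ is also the only solution of~(D), and it is stable in the following sense.
If~$f_n \rightarrow f$ uniformly, and if~$(\rho_0^n, \I_0^n)$ are initial data with the same set~$K$
and~$\rho_0^n \rightharpoonup \rho_0$, then any corresponding solutions of~(C) converge to~$\rho$ in the weak-$\ast$ topology.
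\end{Thm}
\begin{proof} The stability follows from Lemma~\ref{lemma-conv}, because~$f_n - \L(\rho_0^n/f_n) \rightarrow b_f$ uniformly.
The same lemma shows that the sets~$\{ f \in \Adm \,|\, \osc(h, X(f)) < 1/m \}$ are open. By Baire's theorem, it remains to show that
they are dense. To this end we fix~$f \in \Adm$ and a small~$\varepsilon > 0$. We will construct~$f_k \in \Adm$ and a measure~$\nu_2$ such that
\beq \label{goal}
\|f_k - f\|_\infty \leq 2 \varepsilon\:, \qquad \text{and every sequence } \mu_k \in X(f_k) \text{ converges to } \nu_2 \:.
\eeq
Then~$\osc(h, X(f_k)) \rightarrow 0$ for every~$h$, as required.

Adding~$\max_z |\L(x,z) - \L(y,z)|$ to the metric~$d(x,y)$ does not change the topology. We may thus assume that
\beq \label{LLip}
|\L(x,z) - \L(y,z)| \leq d(x,y) \qquad \text{for all } x,y,z \in \I \:.
\eeq
We take~$\varepsilon$ so small that, with suitable~$c, \kappa > 0$, every~$g \in C^0(\I)$ with~$\|g - f\|_\infty \leq 2\varepsilon$
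satisfies~$c^{-1} \leq g \leq c$ on~$\I$ and~$b_g \geq \kappa$ on~$K$. All conformal factors below lie in this ball. We set
\[ C_1 = \frac{Nc}{\delta} \:, \qquad C_2 = c\, \Big( \frac{C_1}{\kappa} + \frac{N}{\delta} \Big) \:, \qquad
C_3 = C_1 + c\, \rho_0(\I) \:, \qquad \eta = \frac{\varepsilon}{C_2 + 4} \:. \]
By~\eqref{apriori}, every $g$-feasible measure has mass at most~$C_1$. For every support class~$\Cl$,
every~$\nu \in \Cl$ with~$\nu(\I) \leq C_1$ and every~$\theta \geq 0$, Lemma~\ref{lemma-restore} gives
\beq \label{cost}
\L\nu \leq b_g + \theta \text{ on } M(\nu) \qquad \Longrightarrow \qquad \la g, \nu \ra \leq V_\Cl(g) + C_2\, \theta \:.
\eeq
It is essential that~$C_2$ does not depend on~$\Cl$.

\medskip \noindent
{\em Step 1: An extremal discrete configuration.}
Cover~$\I$ by non-empty closed sets~$Z_1, \ldots, Z_J$ of diameter at most~$\eta$, on each of which~$f$ varies by at most~$\eta$.
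From now on, $\Cl$ is the set of all~$\nu \in \M^+(\I)$ such that~$M(\nu)$ is semi-definite and
\[ M(\nu) \subset K \cup \{x_1, \ldots, x_J\} \qquad \text{for suitable points } x_j \in Z_j \:. \]
By~\eqref{closed} and the compactness of the~$Z_j$, this is a support class. For~$\nu \in \Cl$, the set~$M(\nu) \setminus K$ consists
of~$n(\nu) \leq J$ atoms of~$\nu$.

Let~$\Gs$ be the non-empty open subset of~$C^{0,1}(\I)$ defined by~$\|g - f\|_\infty < \eta$, and set
\beq \label{ndef}
n = \max_{g \in \Gs} \;\min_{\nu \in X_\Cl(g)} n(\nu) \:.
\eeq
We choose~$g_0 \in \Gs$ attaining the maximum and~$\nu_0 \in X_\Cl(g_0)$ with~$n(\nu_0) = n$, and we put
\[ M = M(\nu_0) \qquad \text{and} \qquad F = M \setminus K \:. \]
The set~$M$ is not empty, because for~$K = \varnothing$ a small Dirac mass is a better competitor than zero.
The minimality of~$n(\nu_0)$ implies that
\beq \label{full}
\nu \in X_\Cl(g_0) \text{ and } \supp \nu \subset M \qquad \Longrightarrow \qquad M(\nu) = M \:.
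\eeq

\medskip \noindent
{\em Step 2: Pinning the atoms.} Let
\[ g_1 = g_0 - \Lambda\, \min \big( d(\,.\,, M), r \big) \qquad \text{with} \qquad \Lambda = \Lip(g_0) + C_2 + C_3 + 2 \:, \]
where~$r > 0$ is so small that~$g_1 \in \Gs$. By locality, $\nu_0$ is $g_1$-feasible, and thus~$V_\Cl(g_1) \geq V_\Cl(g_0)$.
By monotonicity, each~$\nu \in X_\Cl(g_1)$ is $g_0$-feasible. Since~$g_1 = g_0$ on~$M$ and~$g_1 < g_0$ elsewhere, such a measure
is supported in~$M$ and lies in~$X_\Cl(g_0)$. Hence~$M(\nu) = M$ by~\eqref{full}.

We claim that for all~$g$ in a neighborhood~$O \subset \Gs$ of~$g_1$ in~$C^{0,1}(\I)$,
\beq \label{pinned}
\nu \in X_\Cl(g) \text{ and } n(\nu) \leq n \qquad \Longrightarrow \qquad M(\nu) = M \:.
\eeq
If not, there are~$g^k \rightarrow g_1$ in~$C^{0,1}(\I)$ and~$\nu^k \in X_\Cl(g^k)$ with~$n(\nu^k) \leq n$ and~$M(\nu^k) \neq M$.
By Lemma~\ref{lemma-conv}, we may assume that~$\nu^k$ converges to an element of~$X_\Cl(g_1)$. Therefore each~$y \in F$ is the limit of
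points~$y^k \in \supp \nu^k$. For large~$k$, these are~$n$ distinct points outside~$K$, so they make up all of~$M(\nu^k) \setminus K$.
Moreover, as~$y$ is isolated in~$M$, we have~$d(y^k, M) = d(y^k, y) < r$ and~$\Lip(g^k - g_1) \leq 1$ for large~$k$. It follows that
\beq \label{cusp}
g^k(y) - g^k(y^k) \geq (C_2 + C_3 + 1)\, d(y, y^k) \:.
\eeq
The function~$b_{g^k} - \L\nu^k$ is non-negative at~$y^k$. By~\eqref{LLip}, it differs from~$g^k$ by a function with Lipschitz constant at
most~$C_3$. Thus~\eqref{cusp} shows that it is non-negative at~$y$. We conclude that~$\L\nu^k \leq b_{g^k}$ on~$M$.

Let~$\tilde\nu$ be the measure obtained from~$\nu^k$ by moving each atom from~$y^k$ to~$y$, and let
\[ \theta = \sum_{y \in F} \nu^k(\{y^k\})\, d(y, y^k) \:. \]
This number is positive because~$M(\nu^k) \neq M$. We have~$M(\tilde\nu) = M$, so~$\tilde\nu \in \Cl$, and~\eqref{LLip}
gives~$\L\tilde\nu \leq b_{g^k} + \theta$ on~$M$. Combining~\eqref{cusp} and~\eqref{cost}, we obtain
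\[ V_\Cl(g^k) + (C_2 + 1)\, \theta \leq \la g^k, \tilde\nu \ra \leq V_\Cl(g^k) + C_2\, \theta \:, \]
a contradiction. This proves~\eqref{pinned}.

\medskip \noindent
{\em Step 3: Uniqueness among measures supported in~$M$.}
The function~$b_{g_1}$ is positive on~$K$, and~$b_{g_1}(y) \geq \L\nu_0(y) \geq \L(y,y)\, \nu_0(\{y\}) > 0$ for~$y \in F$.
Hence Lemma~\ref{lemma-LP} provides~$g_2 \in O$ for which~$Y_M(g_2)$ is a single point.
By the maximality in~\eqref{ndef}, there is~$\nu_2 \in X_\Cl(g_2)$ with~$n(\nu_2) \leq n$, and~\eqref{pinned} gives~$M(\nu_2) = M$.

Let~$\nu \in X_\Cl(g_2)$ be any maximizer supported in~$M$. Then~$M(\nu) = M$ by~\eqref{pinned}, so that~$\nu$ is a competitor
in the problem~\eqref{LP} for~$g_2$. Conversely, all competitors in that problem are $g_2$-feasible elements of~$\Cl$. Thus~$\nu \in Y_M(g_2)$.
We have shown that
\beq \label{onlyone}
\nu_2 \text{ is the only element of } X_\Cl(g_2) \text{ which is supported in } M \:.
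\eeq

\medskip \noindent
{\em Step 4: Removing the restriction to~$\Cl$.} We set~$W = V_\Cl(g_2)$ and
\[ f_k = g_2 - \varepsilon\, \min \big( 1, k\, d(\,.\,, M) \big) \:. \]
Clearly~$\|f_k - f\|_\infty \leq 2\varepsilon$. Let~$\mu$ be a weak-$\ast$ accumulation point of a sequence~$\mu_k \in X(f_k)$.
Since the masses are bounded, \eqref{goal} will follow once we show that~$\mu = \nu_2$.

By monotonicity and~\eqref{closed}, the measure~$\mu$ is $g_2$-feasible. By locality, $\nu_2$ is $f_k$-feasible.
Hence~$\la f_l, \mu_k \ra \geq \la f_k, \mu_k \ra \geq W$ for~$l \leq k$. Letting first~$k$ and then~$l$ tend to infinity gives
\beq \label{gain}
\la g_2, \mu \ra \geq W + \varepsilon\, m \:, \qquad \text{where} \quad m := \mu(\I \setminus M) \:.
\eeq

Write~$F \subset \{x_1, \ldots, x_J\}$ with~$x_j \in Z_j$. For each~$j$ such that~$Z_j$ meets~$M(\mu)$, we choose~$z_j \in Z_j \cap M(\mu)$,
taking~$z_j = x_j$ whenever~$x_j \in M(\mu)$. Summing over these~$j$, we define
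\[ \tilde\mu = \chi_M\, \mu + \sum\nolimits_j \mu \big( Z_j \setminus (M \cup Z_1 \cup \cdots \cup Z_{j-1}) \big)\: \delta_{z_j} \:. \]
Every point of~$F \cap M(\mu)$ is one of the~$z_j$. Therefore~$M(\tilde\mu) \subset K \cup \{z_j\}_j \subset M(\mu)$, which shows
that~$\tilde\mu \in \Cl$. In passing from~$\mu$ to~$\tilde\mu$, a total mass~$m$ was moved within the sets~$Z_j$.
Since~$g_2$ varies by at most~$3\eta$ on each of them, \eqref{LLip} gives
\[ \L\tilde\mu \leq b_{g_2} + \eta m \text{ on } M(\tilde\mu) \qquad \text{and} \qquad
\la g_2, \mu \ra \leq \la g_2, \tilde\mu \ra + 3 \eta m \:. \]
Applying~\eqref{cost}, we get~$\la g_2, \mu \ra \leq W + (C_2 + 3)\, \eta m$. As~$\varepsilon = (C_2 + 4)\, \eta$, comparison with~\eqref{gain}
yields~$m = 0$. Thus~$\mu$ is supported in~$M$. In particular it lies in~$\Cl$, and by~\eqref{gain} even in~$X_\Cl(g_2)$.
Now~\eqref{onlyone} gives~$\mu = \nu_2$.
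\end{proof}

Since the theorem holds in each conformal class separately, it carries over to families of Lagrangians.
\begin{Corollary} \label{cor-generic}
Fix initial data~$(\rho_0, \I_0)$. Let~$\Fam$ be a $G_\delta$-subset of~$C^0(\I \times \I)$ which consists of Lagrangians and is invariant under
conformal rescalings. Among the Lagrangians in~$\Fam$ for which the data is admissible, those for which~(C) and~(D) have exactly one solution
form a residual set.
\end{Corollary} \noindent
One can take for~$\Fam$ the set of all Lagrangians, of all positive semi-definite Lagrangians, or of all Lagrangians with a given zero set.
\begin{proof} Passing to a closed invariant subset, we may assume that~$K$ is semi-definite for all~$\L \in \Fam$.
The set~$\Fam^\circ$ defined by~$\L\rho_0|_K < 1$ is open in the Polish space~$\Fam$. Rescaling by constants shows that it is dense
among the Lagrangians for which the data is admissible. It thus suffices to prove that the set~$\mathfrak{B} \subset \Fam^\circ$
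where~(C) has several solutions is meager in~$\Fam$.

For~$\L \in \Fam^\circ$, let~$v(\L)$ be the largest volume of a solution. Let~$v_{h,m}(\L)$ be the supremum of~$\min(\rho(\I), \rho'(\I))$
over all pairs of solutions with~$\la h, \rho - \rho' \ra \geq 1/m$. By~\eqref{closed} and~\eqref{apriori}, these functions are upper
semi-continuous, and the supremum is attained if there is such a pair. Hence~$\mathfrak{B}$ is the union of the sets~$\{v_{h,m} = v\}$ over~$m \in \N$
and a countable dense set of functions~$h$. In particular, it is a Borel set.

Let~$P$ be the Polish space of conformal factors. The map~$\Psi(\L, f) = (\L_f, f)$ is a homeomorphism of~$\Fam \times P$.
By Theorem~\ref{thm-main}, the Borel set~$\Psi^{-1}(\mathfrak{B} \times P)$ has a meager section over every~$\L$.
The Kuratowski-Ulam theorem~\cite[Theorem~8.41]{kechris} states that a Borel subset of a product of Polish spaces is meager if and only if
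residually many of its sections are meager. Applying it twice, we find that first~$\mathfrak{B} \times P$ and then~$\mathfrak{B}$ is meager.
\end{proof}

\subsection{Weighting the Action against the Volume}
In problem~(D) the volume has absolute priority over the action. One can instead fix~$\lambda \geq 0$ and maximize
\[ \mathcal{J}_\lambda[\rho] := \rho(\I) - \lambda\, \la \L\rho, \rho \ra \]
over all solutions. On solutions, this functional equals~$\rho(\I) + \lambda\, \Sact[\rho,\phi]$. For admissible data, maximizers exist
by~\eqref{closed} and~\eqref{apriori}. If~$\lambda$ is large enough, condition~(ii) can be dropped without perturbing the Lagrangian.
\begin{Prp} \label{prp-lambda}
Assume that condition~(i) holds and that the data is admissible. If~$\lambda \geq 1/2$, then exactly one solution maximizes~$\mathcal{J}_\lambda$.
\end{Prp}
\begin{proof} The measures~$\rho \geq \rho_0$ with~$\L\rho \leq 1$ on~$K$ form a non-empty closed convex set which contains all solutions.
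The functional~$\mathcal{J}_\lambda$ is strictly concave, and~$\la \L\rho, \rho \ra \geq \delta\, \rho(\I)^2/N^2$.
Hence it has a unique maximizer~$\rho$ in this set. Let~$U = \{2\lambda\, \L\rho > 1\}$. The measures~$\rho - t \chi_U (\rho - \rho_0)$
with~$0 \leq t \leq 1$ lie in the same set, and differentiating at~$t=0$ gives
\[ \int_U (2 \lambda\, \L\rho - 1)\: d(\rho - \rho_0) \leq 0 \:. \]
Thus~$(\rho - \rho_0)(U) = 0$, so that~$\L\rho \leq 1/(2\lambda) \leq 1$ on~$\supp (\rho - \rho_0)$. By Lemma~\ref{lemma-char}, $\rho$ is a solution.
\end{proof}

\section{Examples} \label{sec-examples}
\subsection{Symmetry Breaking for a Positive Definite Lagrangian}
Let~$\I = \{1, \ldots, 5\}$, $\I_0 = \varnothing$ and
\[ \L = \begin{pmatrix} 3 & \frac12 & 0 & \frac12 & 0 \\[0.1em] \frac12 & 1 & 2 & 0 & 0 \\ 0 & 2 & 5 & 0 & 0 \\
\frac12 & 0 & 0 & 1 & 2 \\ 0 & 0 & 0 & 2 & 5 \end{pmatrix} , \qquad \rho_0 = \Big( \frac16, 0, 0, 0, 0 \Big) \:. \]
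The lower right $4 \times 4$ block is positive definite, with Schur complement~$3 - \frac54 - \frac54 > 0$. Hence condition~(i) holds.
The data is admissible, and the system is invariant under the reflection which exchanges~$(2,3)$ with~$(4,5)$.
\begin{Prp} \label{prp-five}
For each~$\lambda \in [0, \frac12)$, at least two solutions maximize~$\mathcal{J}_\lambda$. Problem~(D) also has at least two solutions.
\end{Prp}
\begin{proof} It suffices to show that no maximizer of~$\mathcal{J}_\lambda$ is invariant under the reflection, since solutions of~(D)
maximize~$\mathcal{J}_0$. We compare with the solution
\[ \bar\rho = \Big( \frac16, \frac12, 0, \frac12, 0 \Big) \:, \qquad \L\bar\rho = \Big( 1, \frac{7}{12}, 1, \frac{7}{12}, 1 \Big) \:. \]
An invariant solution has the form~$\rho = \bar\rho + (z, -u, y, -u, y)$ with~$y, z \geq 0$. The constraint at the point~$1$ reads~$3z \leq u$.
If~$y > 0$, the constraint at the point~$3$ gives~$5y \leq 2u$, and this inequality also holds if~$y = 0$. By concavity,
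\begin{align*}
\mathcal{J}_\lambda[\rho] - \mathcal{J}_\lambda[\bar\rho] &\leq \la 1 - 2\lambda\, \L\bar\rho, \rho - \bar\rho \ra
= (1 - 2\lambda)(z + 2y) - 2u\, \Big( 1 - \frac{7\lambda}{6} \Big) \\
&\leq (1 - 2\lambda) \Big( \frac13 + \frac45 - 2 \Big)\, u \leq 0 \:.
\end{align*}
On the other hand, the measures~$\rho_t = \bar\rho + t\, (0, 1, 0, -1, \frac25)$ satisfy~$\L\rho_t = \L\bar\rho + t\, (0, 1, 2, -\frac15, 0)$.
As the point~$3$ is not in their support, they are solutions for small~$t \geq 0$. The derivative of~$\mathcal{J}_\lambda[\rho_t]$ at~$t = 0$
is~$\frac25 (1 - 2\lambda) > 0$. Thus no invariant solution is maximal.
\end{proof}

\subsection{Stable Non-Uniqueness for Smooth Lagrangians} \label{sec-robust}
Let~$\I \subset \R$ be the disjoint union of two points~$p, q$ and two intervals~$A = \{a_s \,|\, s \in [-1,1]\}$
and~$B = \{b_t \,|\, t \in [-1,1]\}$, parametrized by arc length. We define the smooth Lagrangian~$\L_*$ by
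\begin{gather*}
\L_*(a_s, a_{s'}) = 3 + s + s' \:, \qquad \L_*(b_t, b_{t'}) = 3 + t + t' \:, \qquad \L_*(p,p) = \L_*(q,q) = 3 \:, \\
\L_*(p, a_s) = \L_*(q, b_t) = 1 \:, \qquad \L_*(p,q) = \L_*(p, b_t) = \L_*(q, a_s) = \L_*(a_s, b_t) = 2 \:,
\end{gather*}
and we take~$\rho_0 = \frac{1}{16} (\delta_p + \delta_q)$ and~$\I_0 = \varnothing$. The idea is that the volume favors negative values of~$s$
and~$t$, whereas semi-definiteness requires~$s + t \geq 0$. The optimum is then trapped at a degenerate configuration.
\begin{Thm} \label{thm-robust}
For every Lagrangian which is sufficiently close to~$\L_*$ in~$C^{0,1}(\I \times \I)$, the problems~(C) and~(D) have the same solutions,
and these form a line segment of positive length.
\end{Thm} \noindent
In particular, this applies to~$(\L_*)_f$ for all~$f$ in a Lipschitz neighborhood of the constant one.
\begin{proof} It suffices to consider a sequence of Lagrangians~$\L_k \rightarrow \L_*$ in~$C^{0,1}$ and to prove the statement for all large~$k$.

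\medskip \noindent
{\em Step 1: A degenerate configuration persists.} Restricted to the points~$(p, q, a_s, b_t)$, the Lagrangian~$\L_*$ is the matrix
\[ G_*(s,t) = \begin{pmatrix} 3 & 2 & 1 & 2 \\ 2 & 3 & 2 & 1 \\ 1 & 2 & 3 + 2s & 2 \\ 2 & 1 & 2 & 3 + 2t \end{pmatrix} . \]
We define~$G_k(s,t)$ from~$\L_k$ in the same way, and we write~$\one = (1,1,1,1)$. For a symmetric matrix~$G$ near~$G_*(0,0)$, the upper
left $3 \times 3$ block is positive definite. Hence there is a unique vector~$w = w(G)$ with~$w^4 = -1$ such that the first three
components of~$Gw$ vanish. We set
\[ \Phi(G) = (\one \cdot w,\; w \cdot G w) \in \R^2 \:. \]
For~$G = G_*(0,0)$ we have~$w = (1,-1,1,-1)$ and~$Gw = 0$. For~$G = G_*(s,t)$, adding the first and third components of~$Gw$
gives~$4\, \one \cdot w + 2 s\, w^3 = 0$. It follows that
\[ \Phi \big( G_*(s,t) \big) = \Big( -\frac{s}{2},\; 2s + 2t \Big) + O(s^2 + t^2) \:. \]
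The linear part is invertible, and~$\Phi \circ G_k \rightarrow \Phi \circ G_*$ uniformly near the origin. By the stability of the Brouwer degree,
$\Phi \circ G_k$ has a zero~$(s_k, t_k)$ for large~$k$, with~$(s_k, t_k) \rightarrow 0$.

The matrix~$G_k := G_k(s_k, t_k)$ has a positive definite $3 \times 3$ block and annihilates~$w_k := w(G_k)$. Thus it is positive semi-definite
of rank three. As~$w_k \perp \one$, the solutions of~$G_k v = \one$ form a line, on which~$V_k := \one \cdot v$ is constant.
For~$\tau \in (0,1)$, let~$v_{k,\tau}$ be the point of this line with fourth component~$(1-\tau)/4$. Solving the first three equations shows that
\[ v_{k,\tau} \longrightarrow \tfrac14\, (\tau, 1 - \tau, \tau, 1 - \tau) \qquad \text{and} \qquad V_k \longrightarrow \tfrac12 \:. \]
We regard vectors as measures on~$M_k = \{p, q, a_{s_k}, b_{t_k}\}$. For large~$k$, the segment
\[ \Sigma_k = \{ v \,|\, G_k v = \one,\ v \geq \rho_0 \} \]
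contains~$v_{k,1/3}$ and~$v_{k,2/3}$. By Lemma~\ref{lemma-char}, it consists of solutions with volume~$V_k$ and action~$-V_k$.

\medskip \noindent
{\em Step 2: For large~$k$, every solution of volume at least~$V_k$ has support~$M_k$.}
Assume to the contrary that, along a subsequence, there are solutions~$\rho_k$ with~$\rho_k(\I) \geq V_k$ and~$\supp \rho_k \neq M_k$.
Their masses are bounded because~$\L_k \geq 1/2$. The constraint at~$q$ gives
\[ 1 + o(1) \geq \L_* \rho_k(q) = 2 \rho_k(\I) + \rho_k(\{q\}) - \rho_k(B) \:, \]
so that~$\rho_k(B) \geq \frac{1}{16} - o(1)$. The constraint at~$p$ gives the same bound for~$\rho_k(A)$.

Define~$\xi(a_s) = s - s_k$ and~$\xi(b_t) = t - t_k$. Let~$x_k^- \leq x_k^+$ be the minimum and maximum of~$\xi$ on~$A \cap \supp \rho_k$,
and let~$y_k^- \leq y_k^+$ be those on~$B \cap \supp \rho_k$. The largest absolute value~$\Delta_k$ of these four numbers is positive by assumption.
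Passing to a subsequence, we arrange that
\[ x_k^\pm/\Delta_k \rightarrow x^\pm \:, \qquad y_k^\pm/\Delta_k \rightarrow y^\pm \:, \qquad
\rho_k(A) \rightarrow m_A > 0 \:, \qquad \rho_k(B) \rightarrow m_B > 0 \:. \]
One of the numbers~$x^\pm, y^\pm$ has absolute value one. Let~$\pi : \I \rightarrow M_k$ be the map which collapses each connected component to
its point in~$M_k$. Since~$\Lip(\L_k - \L_*) \rightarrow 0$, we have, uniformly for~$z, z' \in \supp \rho_k$,
\beq \label{expand}
\L_k(z,z') = \L_k(\pi z, \pi z') + o(\Delta_k) +
\begin{cases} \xi(z) + \xi(z') & \text{if $z, z' \in A$ or $z, z' \in B$} \\ 0 & \text{otherwise} \:. \end{cases}
\eeq

First let~$\mu$ be the signed measure with weights~$w_k$ at the points~$p$, $q$, $a_{s_k + x_k^-}$, $b_{t_k + y_k^-}$. The semi-definiteness
of~$\supp \rho_k$ and~\eqref{expand} give
\[ 0 \leq \la \L_k \mu, \mu \ra = 2\, (w_k^3)^2\, x_k^- + 2\, y_k^- + o(\Delta_k) \:. \]
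Since~$w_k^3 \rightarrow 1$, we obtain
\beq \label{first}
x^- + y^- \geq 0 \:.
\eeq
Next, fix~$\tau \in (0,1)$ and let~$\sigma$ be the measure with weights~$v_{k,\tau}$ at~$p$, $q$, $a_{s_k + x_k^+}$, $b_{t_k + y_k^+}$.
It is positive for large~$k$, and~$\L_k \rho_k \leq 1$ on its support. Using~\eqref{expand} and~$G_k v_{k,\tau} = \one$, we find
\begin{align*}
V_k \geq \la \L_k \rho_k, \sigma \ra \geq \rho_k(\I) &+ v_{k,\tau}^3\, \rho_k(A)\, (x_k^- + x_k^+) \\
&+ v_{k,\tau}^4\, \rho_k(B)\, (y_k^- + y_k^+) + o(\Delta_k) \:.
\end{align*}
As~$\rho_k(\I) \geq V_k$, it follows that~$\tau\, m_A\, (x^- + x^+) + (1 - \tau)\, m_B\, (y^- + y^+) \leq 0$. Letting~$\tau$ tend to one and to zero,
we get~$x^- + x^+ \leq 0$ and~$y^- + y^+ \leq 0$. In particular~$x^-, y^- \leq 0$, and~\eqref{first} forces~$x^- = y^- = 0$.
But then also~$x^+ = y^+ = 0$, a contradiction.

\medskip \noindent
{\em Step 3: Conclusion.} Let~$k$ be large and let~$\rho$ solve~(C). By Steps~1 and~2, it has volume at least~$V_k$ and support~$M_k$.
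Hence~$G_k \rho \leq \one$ componentwise, and
\[ V_k \leq \rho(\I) = v_{k,1/2} \cdot G_k \rho \leq v_{k,1/2} \cdot \one = V_k \:. \]
All components of~$v_{k,1/2}$ are positive, so~$G_k \rho = \one$. Thus the solution set of~(C) is~$\Sigma_k$.
The action is constant on~$\Sigma_k$, so this is also the solution set of~(D).
\end{proof}

\subsection{A System without Solution Germs} \label{sec-germ}
The last example explains why we optimize on the whole system. In~\cite[Definition~4.15]{FG}, the solution~$\rho$ of~(D) on a definite
subsystem containing~$K$ is called a {\em solution germ} if every other such solution of at least the same volume dominates~$\rho$.
The maximal optimal solution is defined as a limit of solution germs. Now take~$\I = \{1,2,3\}$, $\I_0 = \varnothing$ and
\[ \L = \begin{pmatrix} 1 & \frac12 & \frac12 \\[0.1em] \frac12 & 1 & 2 \\[0.1em] \frac12 & 2 & 1 \end{pmatrix} , \qquad
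\rho_0 = \Big( \frac12, 0, 0 \Big) \:. \]
The definite subsystems containing~$K$ are~$\{1\}$, $\{1,2\}$ and~$\{1,3\}$, with optimal solutions~$(1,0,0)$, $(\frac23, \frac23, 0)$
and~$(\frac23, 0, \frac23)$. None of these dominates another, and the last two have the same volume. Hence there is no solution germ, and
the existence of one should be read as a hypothesis of~\cite[Theorem~4.16]{FG}. Theorem~\ref{thm-main} needs no such hypothesis.

\end{document}
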